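\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
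\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Sell}{\Sigma_{\mathrm{ell}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Ginzburg's Dimension Equation]
{Ginzburg's Dimension Equation and the Length of Eulerian Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that the dimension equation of D.~Ginzburg is necessary for an integral of generic cusp forms against an automorphic kernel to be Eulerian, under the usual equidimensionality assumption on the kernel. The cusp forms may live on any quasi-split semisimple group, and may enter through any Fourier or Fourier--Jacobi coefficient. For integrals which detect only special cusp forms, we obtain the equation with an exact correction term. We also prove Ginzburg's length conjecture for integrals which are nonzero on all generic cuspidal representations, over every simple group and with arbitrary Fourier coefficients on all the factors.
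\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The programme of D.~Ginzburg \cite{G,G14} for classifying Rankin--Selberg integrals rests on an empirical rule, the dimension equation. It says that in an Eulerian integral the Gelfand--Kirillov dimensions of the representations add up to the dimension of the domain of integration. The rule is the starting point of the classifications in \cite{G16} and \cite{GH}. It also led to the integrals on $\GL_{2r}$ whose unramified factors were recently computed by Loh \cite{L}.

As far as we know, the rule has never been derived from the Eulerian property. Thus it was not known whether these classifications could miss Eulerian integrals. Moreover, there are exceptions to the rule, many of which are collected by Friedberg and Ginzburg in \cite{FG}. In this paper, we derive the dimension equation from factorisation at a single finite place, together with a correction term which accounts for exceptions such as the doubling method. The same analysis bounds the number of factors in the integrand by three.

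\subsection{Notation and preliminaries}
Let $k$ be a number field with adele ring $\A$, and fix a nontrivial character $\psi$ of $k\backslash\A$. For a $k$-group $H$ we give $[H]=H(k)\backslash H(\A)$ a right invariant measure. Let $G$ be a connected semisimple $k$-group and $M$ a connected reductive $k$-group. We put $Q=G\times M$ and $\fq=\fg\oplus\fm$, and denote components by the subscripts $G$ and $M$. We embed $Q$ block diagonally in some $\GL_N$ and write $\pair{X,Y}=\tr XY$.

The cusp forms live on $G$ and will vary. By a cuspidal representation $\pi$ we mean the smooth vectors of an irreducible subspace of $L^2_{\mathrm{cusp}}([G])$. On $M(\A)$, or on a finite central cover of it split over $M(k)$, we fix an automorphic representation $\Theta=\otimes\Theta_v$ with local components of finite length. We call $\Theta$ the \emph{kernel}. Typically it is a product of Eisenstein series at fixed values of their parameters, residual representations and theta representations.

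Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fq(k)$, possibly zero. It defines a cocharacter $\lambda$ and a grading $\fq=\oplus\fq_i$, with $f\in\fq_{-2}$. Put $U=\exp\fq_{\geq1}$, and give $W=\fq_1$ the symplectic form $\pair{f,[w,w']}$. Let $R\subset Q$ be a connected $k$-subgroup which centralises the triple and meets $M$ trivially, and put $H=R\ltimes U$. Let $\omega$ be the Weil representation attached to $W$, on which $\exp X$ acts by $\psi(-\pair{f,X})$ for $X\in\fq_{\geq2}$. We denote by $\vartheta_\phi$ the theta function of $\phi\in\omega$. If $W=0$, then $\vartheta_\phi$ is just a character. We assume that the cover of $R(\A)$ acting on $\Theta\otimes\omega$ splits, compatibly with $R(k)$. The global integrals considered in this paper are
\begin{equation}\label{eqn: integral}
I(\varphi,\theta,\phi)=\int_{[H]}\varphi(x_G)\,\theta(x_M)\,\vartheta_\phi(x)\,dx,
\qquad \varphi\in\pi,\quad\theta\in\Theta,\quad\phi\in\omega.
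\end{equation}
We assume that \eqref{eqn: integral} converges absolutely for every rapidly decreasing $\varphi$. This is the form of integral studied in \cite{G16} and \cite[\S4]{FG}: one takes a Fourier coefficient of each factor and integrates the product over a common stabiliser $R$. The condition $f_M=0$ means that only the cusp forms carry a unipotent integration.

Throughout, we fix a finite place $v$ outside a finite set of bad places, which is specified in Section \ref{subsec: characters}. We put $F=k_v$. The local character expansion of Howe and Harish-Chandra (\cite{HC99}, and \cite[\S4]{Li} for covers) is the identity of distributions near zero
\begin{equation}\label{eqn: LCE}
\chi_{\Theta_v}(\exp Z)=\int_{\fm(F)}\psi(\pair{Y,Z})\,d\nu(Y),\qquad \nu=\sum_{\bO}c_{\bO}\,\mu_{\bO}.
\end{equation}
Here $\bO$ runs over the nilpotent $M(F)$-orbits and $\mu_{\bO}$ is an invariant measure on $\bO$. Let $\WF$ be the support of $\nu$, and let $\dim\Theta$ be half the largest dimension of an orbit in $\WF$. We say that $\Theta$ is \emph{pure} if the orbits of this dimension are dense in $\WF$. This is the local form of the standing assumption \cite[Assumption 1]{FG}. By \cite{MW} it holds for all irreducible representations of general linear groups. We set
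\[
d_G=\tfrac12(\dim G-\rank G),\qquad d_f=\tfrac12\dim\Ad(Q)f=\dim U-\tfrac12\dim W,
\]
so that $d_G$ is the dimension of a generic representation of $G$, and we define
\[
\Delta=d_G+\dim\Theta-\dim R-d_f.
\]
The \emph{dimension equation} for generic cusp forms is the equation $\Delta=0$.

We call $I$ \emph{Eulerian} if there is an integer $c$ with the following property. To every irreducible supercuspidal representation $\sigma$ of $G(F)$ one can attach linear forms $\ell_{\sigma,1},\dots,\ell_{\sigma,c}$ on $\sigma\otimes\Theta_v\otimes\omega_v$ such that
\begin{equation}\label{eqn: Eulerian}
I=\sum_{i=1}^c\ell_{\sigma,i}\otimes\ell^v_{\pi,i}
\qquad\text{on every cuspidal $\pi$ with $\pi_v\cong\sigma$.}
\end{equation}
The forms $\ell^v_{\pi,i}$ at the remaining places are arbitrary. What matters is that the factor at $v$ depends only on $\pi_v$. An integral which unfolds to a product of local zeta integrals has this property with $c=1$. For example, the integrals of \cite{L} are Eulerian, with $G=\PGL_{2r}$, $M=G\times G$, $f=0$ and $R$ diagonal. Their dimension equation reads $r(2r-1)+r^2+(r^2+r-1)=4r^2-1$. For an irreducible representation $\sigma$ of $G(F)$, we also write
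\[
\mult(\sigma)=\dim(\sigma\otimes\Theta_v\otimes\omega_v)_{H(F)}.
\]

Finally, suppose that $R$ is absolutely almost simple and that
\[
G=G_1\times\cdots\times G_a,\qquad M=G_{a+1}\times\cdots\times G_l,\qquad \Theta=\Theta_{a+1}\otimes\cdots\otimes\Theta_l.
\]
Write $f=(f_1,\dots,f_l)$. We say that $I$ has \emph{length} $l$ if $R$ maps nontrivially to $G_i$ for $i\leq a$, and $\dim\Theta_i>d_{f_i}$ for $i>a$. The last condition excludes factors such as characters. The two basic expectations of the programme are the following. In the cited papers they are formulated for integrals which unfold to Fourier coefficients.

\begin{conj}\label{conj: Ginzburg}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite{G14}, \cite[\S4]{FG})} A nonzero Eulerian integral satisfies the dimension equation.
\item[(b)] \textup{(\cite[Conjecture 1]{G16})} A nonzero Eulerian integral which satisfies the dimension equation has length at most three.
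\end{enumerate}
\end{conj}

The evidence for (a) is the list of known integrals. Part (b) was proved by Ginzburg \cite{G17} for several classes of representations of $\GL_n$, in the absence of unipotent integration.

\subsection{Main results and organisation of paper}
An integral representation of an $L$-function of generic cusp forms has to be nonzero on all of them. For such integrals we prove the following.

\begin{thm}\label{thm: generic}
Let $G$ be quasi-split. Suppose that $I$ is nonzero on every cuspidal representation which is generic with respect to a fixed Whittaker character.
\begin{enumerate}
\item[(a)] We have $\Delta\geq0$.
\item[(b)] Let $\Theta$ be pure. If $f_M=0$ and $I$ is Eulerian, then the dimension equation
\[
d_G+\dim\Theta=\dim R+d_f
\]
holds. For arbitrary $f_M$, it holds if $\mult(\sigma)$ is bounded on supercuspidal representations.
\item[(c)] If $I$ has length $l$ and satisfies the dimension equation, then $l\leq3$.
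\end{enumerate}
\end{thm}

Parts (a) and (c) allow any $f_M$, and they assume neither purity nor the Eulerian property.

Our second theorem treats integrals which vanish unless $\pi$ is special. To state it, we measure the number of conditions that non-vanishing imposes on $\pi$. Let $K\subset G(F)$ be the small congruence subgroup fixed in Section \ref{subsec: characters}. The orbit method attaches to each irreducible representation $\rho$ of $K$ a compact open set $O_\rho\subset\fg(F)$. An element $\xi\in\fg(F)$ is called \emph{elliptic} if it is regular semisimple with compact centraliser. We call an elliptic $\xi$ a \emph{direction} of $I$ if
\[
\xi=\lim_{j\to\infty}s_j\xi_j,\qquad s_j\in F^\times,\quad s_j\to0,\quad \xi_j\in O_{\rho_j},
\]
where $\rho_j$ occurs in the $v$-component of a cuspidal representation on which $I$ is nonzero. If directions exist, we let $\delta$ be the codimension in $\fg$ of the Zariski closure of the set of their conjugates. Thus $0\leq\delta\leq\rank G$.

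\begin{thm}\label{thm: general}
Let $G$ be any connected semisimple group, and suppose that $I$ has a direction.
\begin{enumerate}
\item[(a)] We have $\Delta+\delta\geq0$.
\item[(b)] If $\Theta$ is pure, $f_M=0$ and $I$ is Eulerian, then
\begin{equation}\label{eqn: corrected}
d_G+\dim\Theta=\dim R+d_f-\delta.
\end{equation}
\item[(c)] If $I$ has length $l$ and satisfies \eqref{eqn: corrected}, then $l\leq3$.
\end{enumerate}
\end{thm}

The simplest case of part (b) shows that the sphericity hypothesis in the theory of periods is forced.

\begin{cor}\label{cor: spherical}
Let $M=1$ and $f=0$, so that $I$ is the period over a subgroup $R\subset G$. If $I$ is Eulerian and $\fr^\perp(F)$ contains an elliptic element, then $G/R$ is spherical.
\end{cor}

\begin{remark}
Three known exceptions to the dimension equation illustrate \eqref{eqn: corrected}. The doubling integral on $\Sp_{2n}\times\Sp_{2n}$ has $\Delta=-n$, and it forces the second representation to be determined by the first. The Shalika period on $\PGL_{2n}$ has $\Delta=1-n$, and it detects lifts from a group of rank $n$. The integral of a cusp form on $\PGL_4$ against a Siegel Eisenstein series on $\mathrm{PGSp}_4$, singled out in \cite[\S3]{FG}, has $\Delta=-1$, and it detects lifts from a group of rank two. In each case $-\Delta$ is the number of parameters lost.
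\end{remark}

\begin{remark}
We record the limits of these results. First, Ginzburg defines $\dim\Theta$ through global Fourier coefficients, while we use the Gelfand--Kirillov dimension of $\Theta_v$. The two agree for globally generic representations and for the kernels of \cite{L}, but not for every automorphic representation. Second, when $f_M\neq0$ we prove Conjecture \ref{conj: Ginzburg}(a) only with bounded local multiplicity in place of \eqref{eqn: Eulerian}. Third, our method requires the cusp forms to vary in a family which has a direction. It says nothing about an integral attached to one particular $\pi$.
\end{remark}

\begin{remark}
For real groups, bounded multiplicities are related to spherical and coisotropic actions by Kobayashi--Oshima \cite{KO} and Kitagawa \cite{Ki}. These are the closest earlier theorems known to us. Coisotropy is also one of the axioms of \cite{BZSV}. Section \ref{sec: global} refines the Poincar\'e series arguments of Shahidi \cite{Sh} and Prasad--Schulze-Pillot \cite{PSP}. Section \ref{sec: local} uses Howe's orbit method \cite{Ho} in the spirit of Nelson--Venkatesh \cite{NV}, and Section \ref{subsec: support} adapts the compact approximation of Whittaker models due to Rodier and M\oe glin--Waldspurger \cite{MW}. The bound of three factors has a counterpart for flag varieties \cite{MWZ}, and the vector field in our proof of it is the bending flow of \cite{KM}.
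\end{remark}

In Section \ref{sec: global} we show that an Eulerian integral has bounded local multiplicities. In Section \ref{sec: local} we locate the representations of nonzero multiplicity and bound the growth of the multiplicities from below. Section \ref{sec: geometry} contains the opposite inequality, the bound on the length, and the proofs of the results stated above.

\section{Globalisation of local functionals}\label{sec: global}
In this section we assume that $f_M=0$, so that $H$ may be regarded as a subgroup of $G$. We will show that the global integrals detect all the local invariant functionals on a supercuspidal representation. This gives the following proposition.

\begin{prop}\label{prop: global}
Let $\sigma$ be an irreducible supercuspidal representation of $G(F)$.
\begin{enumerate}
\item[(a)] If \eqref{eqn: Eulerian} holds, then $\mult(\sigma)\leq c$.
\item[(b)] If $\mult(\sigma)>0$, then $I$ is nonzero on some cuspidal $\pi$ with $\pi_v\cong\sigma$.
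\end{enumerate}
\end{prop}

We need two lemmas. Write $V=\Theta\otimes\omega=V_v\otimes V^v$ and $\ev(\theta\otimes\phi)=\theta(1)\vartheta_\phi(1)$, so that
\[
I(\varphi,y)=\int_{[H]}\varphi(x)\ev(xy)\,dx,\qquad y\in V.
\]
The only property of $v$ used in this section is that $M(k)$ is dense in $M(F)$.

\begin{lem}\label{lem: evaluation}
If $y_v\in V_v$ and $\ev(y_v\otimes y^v)=0$ for all $y^v\in V^v$, then $y_v=0$.
\end{lem}
\begin{proof}
Let $V_0$ be the space of such $y_v$. The form $\ev$ is invariant under $M(k)\times U(k)$, so $V_0$ is stable under this group. By density and smoothness, $V_0$ is stable under the cover of $M(F)\times U(F)$. Hence $V_0\otimes V^v$ is stable under the adelic group. It consists of functions which vanish at the identity, so it is zero.
\end{proof}

Call $z\in\sigma\otimes V_v$ \emph{null} if $I(z\otimes z^v)=0$ for all cuspidal $\pi\cong\sigma\otimes\pi^v$ and all $z^v\in\pi^v\otimes V^v$.

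\begin{lem}\label{lem: null}
A null vector has image zero in $(\sigma\otimes V_v)_{H(F)}$.
\end{lem}
\begin{proof}
Let $z=\sum_i b_i\otimes y_i$ be null. Fix $\tilde b\in\sigma^\vee$, $\alpha^v\in C_c^\infty(G(\A^v))$ and $y^v\in V^v$. For $b\in\sigma$ define
\[
\alpha_b(g)=\pair{\sigma(g_v)b,\tilde b}\,\alpha^v(g^v),\qquad P_b(g)=\sum_{\gamma\in G(k)}\alpha_b(\gamma g).
\]
The function $P_b$ is smooth and compactly supported on $[G]$, and it is cuspidal because $\sigma$ is supercuspidal. Decompose $L^2_{\mathrm{cusp}}([G])$ into irreducible subspaces. The map $b\mapsto P_b$ is $G(F)$-equivariant, so its projection to a summand $\pi$ is zero unless $\pi_v\cong\sigma$, and then it has the form $b\mapsto b\otimes\varphi^v$. The expansion of $P_b$ converges in the Fr\'echet space of smooth rapidly decreasing functions of its level. On this space $I(\cdot,y)$ is continuous by the Banach--Steinhaus theorem. Since $z$ is null, we get $\sum_iI(P_{b_i},y_i\otimes y^v)=0$. After unfolding, this reads
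\begin{equation}\label{eqn: unfolded}
\sum_{\gamma\in G(k)/H(k)}\ \sum_i\int_{H(\A)}\alpha_{b_i}(\gamma x)\ev\big(x(y_i\otimes y^v)\big)\,dx=0.
\end{equation}
The sum converges absolutely, by our convergence assumption applied to the Poincar\'e series of a majorant of the $\alpha_{b_i}$.

Choose a finite place $v'\neq v$. Multiply $\alpha^v$ by the characteristic function of a compact open neighbourhood of the base point of $G(k_{v'})/H(k_{v'})$. This deletes from \eqref{eqn: unfolded} the terms with $\gamma$ outside the neighbourhood, and it does not change the others. Shrinking the neighbourhood, we find that the term $\gamma=1$ vanishes. That is,
\[
\int_{H(\A^v)}\alpha^v(x)\ev\big(y(\tilde b)\otimes xy^v\big)\,dx=0,
\qquad\text{where}\quad
y(\tilde b)=\sum_i\int_{H(F)}\pair{\sigma(x)b_i,\tilde b}\,xy_i\,dx.
\]
As $\alpha^v$ and $y^v$ are arbitrary, Lemma \ref{lem: evaluation} gives $y(\tilde b)=0$ for all $\tilde b$.

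Now consider the map which sends $\alpha\otimes y\in C_c^\infty(G(F))\otimes V_v$ to the function $g\mapsto\int_{H(F)}\alpha(gx)\,xy\,dx$. It is injective on $H(F)$-coinvariants. Indeed, a continuous section of $G(F)\to G(F)/H(F)$ reduces this to the case $G=H$, where it is the uniqueness of Haar measure. Hence $\sum_i\pair{\sigma(\cdot)b_i,\tilde b}\otimes y_i$ is zero in the coinvariants. For $\tilde b\neq0$, the map $b\mapsto\pair{\sigma(\cdot)b,\tilde b}$ embeds $\sigma$ in $C_c^\infty(G(F))$ as a direct summand, by Schur orthogonality. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: global}]
Under \eqref{eqn: Eulerian}, the subspace $\bigcap_i\ker\ell_{\sigma,i}$ has codimension at most $c$ and consists of null vectors. So (a) follows from Lemma \ref{lem: null}. If $I$ vanishes on all $\pi$ with $\pi_v\cong\sigma$, then every vector is null, which gives (b).
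\end{proof}

\section{Local computation}\label{sec: local}
In this section $f_M$ is arbitrary. Groups and Lie algebras stand for their $F$-points, and we drop the index $v$ from $\Theta_v$, $\omega_v$ and $\psi_v$. Let $p$ be the residue characteristic, and let $L=L_G\oplus L_M$ be the lattice of integral matrices in $\fq$. We put $K_n=\exp(p^nL)=K_{G,n}\times K_{M,n}$. For an integer $m$ to be chosen in Section \ref{subsec: characters}, we set
\[
K=K_{G,m},\qquad B=f_M+p^mL_M.
\]
Let $S=f+\fq^e=S_G\times S_M$ be the Slodowy slice, where $\fq^e$ is the centraliser of $e$. Define
\begin{align*}
\cY&=\{(\xi,Y)\in S\mid Y\in\WF,\ \pair{(\xi,Y),\fr}=0\},\\
\Sigma&=\{\Ad(g)\xi\mid g\in G,\ (\xi,Y)\in\cY\}.
\end{align*}
Let $\Sell$ be the set of elliptic elements of $\Sigma$. If it is nonempty, we let $\cZ$ be its Zariski closure and $\delta_0$ the codimension of $\cZ$ in $\fg$. The maps
\begin{equation}\label{eqn: contraction}
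y\longmapsto s^2\Ad(\lambda(s))y,\qquad s\in F^\times,
\end{equation}
preserve $\cY$ and contract $S$ to $f$ as $s\to0$. Hence $\cZ$ is a $G$-stable cone, and every point of $\cY$ can be moved by \eqref{eqn: contraction} to one with $Y\in B$. We will prove the following theorem.

\begin{thm}\label{thm: local}
\leavevmode
\begin{enumerate}
\item[(a)] If an irreducible representation $\sigma$ of $G$ contains the $K$-type $\rho$ and $\mult(\sigma)>0$, then $O_\rho$ meets $\Sigma$.
\item[(b)] Let $\Theta$ be pure, and let $(\xi_0,Y_0)\in\cY$ with $\xi_0$ elliptic and $Y_0\in B$. Let $\Omega$ be a $K$-stable compact open set of elliptic elements which contains $\xi_0$. Put $t=p^{-2j}$. For all large $j$ there is a supercuspidal $\sigma$, containing a $K$-type $\rho$ with $O_\rho\subset t\Omega$, such that
\[
\mult(\sigma)\gg|t|^{\Delta+\delta_0}.
\]
The implied constant is positive and independent of $j$.
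\end{enumerate}
\end{thm}

\subsection{Character formulas}\label{subsec: characters}
Let $\|\cdot\|$ be the maximum norm on $N\times N$ matrices. We require the following of the place $v$.
\begin{enumerate}
\item[(V1)] The field $F$ is unramified over $\mathbb Q_p$, the prime $p\geq5$ does not divide the degree of the cover, $\psi$ has conductor $\OO_F$, and $M(k)$ is dense in $M(F)$.
\item[(V2)] The lattice $L$ is self-dual and contains $e$ and $f$, and $\fr\cap(L_G\oplus\fm)\subset L$.
\item[(V3)] We have $L=\oplus L_i=[f,L]\oplus L^e$, and $L_1$ is self-dual in $W$. Moreover $\|[f,X]\|=\|X\|$ for every matrix $X$ whose $\lambda$-weights are all positive.
\end{enumerate}
The density holds for almost all $v$ by \cite[Theorem 7.7]{PR}. Conditions (V2) and (V3) are integral forms of linear algebra statements which are true over $k$, so they also hold for almost all $v$. In the setting of Theorem \ref{thm: generic}, we impose them in addition on the principal triple in $\fg$ which defines the Whittaker character.

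For $n\geq1$, the exponential is an isometry from $p^nL$ onto the principal congruence subgroup $K_n$. Its restriction to any algebraic subgroup has the same property, and it preserves Haar measure. Pro-$p$ groups and unipotent groups lift uniquely to all the covers which occur, and we always use these lifts. We fix $m_0\geq1$ such that \eqref{eqn: LCE} is valid on $p^{m_0}L_M$.

We now choose $m$. The group $H'=R\ltimes U_G$ embeds in $G$. It also maps to $A=\Sp(W_G)\times Z_M$, where $Z_M$ is the connected centraliser of the triple in $M$. Let $A_0\subset A$ consist of the pairs whose first entry is congruent to $1$ modulo $p$ on $L_{G,1}$ and whose second entry lies in $K_{M,m_0}$. The reductive group $A$ has finitely many conjugacy classes of maximal compact subgroups. So there is an $m\geq m_0$ such that every pro-$p$ subgroup of $A$ has a conjugate whose $p^{m-1}$-th powers lie in $A_0$. Every element of $H'\cap gK_{G,m}g^{-1}$ is a $p^{m-1}$-th power in $H'\cap gK_{G,1}g^{-1}$. Therefore
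\begin{equation}\label{eqn: choice of m}
\text{for every $g\in G$, the image of $H'\cap gKg^{-1}$ in $A$ is conjugate into $A_0$.}
\end{equation}

Next we recall the orbit method for uniform pro-$p$ groups (\cite{Ho}, \cite[Theorem 2.6]{BS}). Normalise the measure on $\fg$ by $\vol(p^{-m}L_G)=1$. The irreducible representations $\rho$ of $K$ correspond bijectively to the sets $O_\rho=\Ad(K)\xi+p^{-m}L_G$, and
\begin{equation}\label{eqn: Kirillov}
\dim\rho\cdot\chi_\rho(\exp X)=\int_{O_\rho}\psi(\pair{\xi,X})\,d\xi,\qquad \vol(O_\rho)=(\dim\rho)^2.
\end{equation}
The dual of an intersection of two lattices is the sum of their duals. Hence \eqref{eqn: Kirillov} gives
\begin{equation}\label{eqn: intertwining}
\Hom_{K\cap gKg^{-1}}({}^g\rho,\rho')\neq0\quad\Longrightarrow\quad\Ad(g)O_\rho\cap O_{\rho'}\neq\emptyset.
\end{equation}

The same statements hold for $K_{M,m}$. Compare the Fourier coefficients on $p^mL_M$ of the two sides of \eqref{eqn: LCE}. For $Y\in O_\rho$, this shows that $\nu(Y+p^{-m}L_M)$ is the multiplicity of $\rho$ in $\Theta$ divided by $\dim\rho$. If $E\subset\fm$ is a finite union of sets $O_\rho$, and $\Theta[E]$ is the sum of the corresponding isotypic components, we obtain
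\begin{equation}\label{eqn: trace Theta}
\tr\big(\exp Z\mid\Theta[E]\big)=\int_E\psi(\pair{Y,Z})\,d\nu(Y),\qquad Z\in p^mL_M.
\end{equation}
We also see that $\nu(tE)\geq0$ for any compact open $E$ and $t=p^{-2j}$ with $j$ large. Recall that
\begin{equation}\label{eqn: homogeneity}
\mu_{\bO}(tE)=|t|^{\frac12\dim\bO}\mu_{\bO}(E).
\end{equation}
Taking $E$ to be a small neighbourhood of a point of $\bO$, we conclude that $c_{\bO}>0$ for every orbit $\bO\subset\WF$ of dimension $2\dim\Theta$.

We need a similar formula for $\omega$. Let $\Lambda\subset W$ be a self-dual lattice. In the lattice model \cite[Chapitre 2]{MVW} there is a unit vector $\phi_0$ fixed by $\exp\Lambda$ and by $\Sp(\Lambda)$. The vectors $\omega(\exp w)\phi_0$, for $w\in W/\Lambda$, form an orthonormal basis. For $D=p^{-j}\Lambda$, let $\omega_D$ be the span of those with $w\in D$.

\begin{lem}\label{lem: Weil}
Let $C=\exp\fc$ be a pro-$p$ subgroup of $H$. Suppose that the graded components of every $X\in\fc$ satisfy $[X_0,\Lambda]\subset p\Lambda$ and $X_1\in D$. Then $\omega_D$ is $C$-stable, and
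\[
\tr(\exp X\mid\omega_D)=\int_D\psi\big(-\pair{\Ad(\exp w)f,X}\big)\,dw,\qquad X\in\fc,
\]
where $\vol(\Lambda)=1$. The same holds for $H'$ and the Weil representation $\omega_G$ of $W_G$.
\end{lem}
\begin{proof}
Write $\exp X=\exp(X')\exp(X_0)$ with $X'\in\fu$. Then $X_1'$ is the image of $X_1$ under the automorphism $(e^{\ad X_0}-1)/\ad X_0$ of $\Lambda$. This shows that $\omega_D$ is stable. Since $X_0$ centralises $f$, the difference $\pair{f,X'}-\pair{f,X}$ is a quadratic form in $X_1$, and this form is integral on $\Lambda$. Hence
\[
\pair{\omega(\exp X)\phi_0,\phi_0}=\mathbf 1_\Lambda(X_1)\,\psi(-\pair{f,X})
=\int_\Lambda\psi\big(-\pair{\Ad(\exp w)f,X}\big)\,dw.
\]
The second equality follows from
\[
\pair{\Ad(\exp w)f,X}=\pair{f,X}-\pair{f,[w,X_1]}+\tfrac12\pair{f,[w,[w,X_0]]},
\]
whose last term is integral. Now apply this identity to $\Ad(\exp(-w))X$ and sum over $w\in D/\Lambda$. The result is the stated integral, because for $u\in U$ the restriction of $\Ad(u)f$ to $\fh$ depends only on $u$ modulo $\exp\fq_{\geq2}$.
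\end{proof}

\subsection{The support of the multiplicities}\label{subsec: support}
Here we prove Theorem \ref{thm: local}(a). Write $\omega=\omega_G\otimes\omega_M$ and $J=(\Theta\otimes\omega_M)_{U_M}$. Mackey's formula for compact induction gives
\begin{equation}\label{eqn: Mackey}
(\ind_K^G\rho\otimes\Theta\otimes\omega)_H=\bigoplus_{g\in H'\backslash G/K}({}^g\rho\otimes\omega_G\otimes J)_{H'\cap gKg^{-1}}.
\end{equation}
As $\sigma$ is a quotient of $\ind_K^G\rho$, some summand is nonzero. Fix such a $g$, and put $C=H'\cap gKg^{-1}=\exp\fc$. We regard $\fc$ as a lattice in $\fh'=\fr+\fu_G\subset\fq$. By \eqref{eqn: choice of m}, Lemma \ref{lem: Weil} applies to $C$ and $\omega_G$, for a suitable $\Lambda$ and all large $D$. For the same reason, after replacing $L_M$ by a conjugate under $Z_M$, we may assume that $X_M\in p^{m_0}L_M$ for all $X\in\fc$. This replacement affects neither self-duality, nor (V3), nor \eqref{eqn: LCE}.

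We first approximate $J$ by finite-dimensional spaces. For $n\geq m_0$, let $\Theta^{(n)}$ be the eigenspace of $K_{M,n}$ for the character $\exp X\mapsto\psi(p^{-2n}\pair{f_M,X})$. It is stable under $C$. Put $a_n=\lambda_M(p^{-n})$ and $K'=a_nK_{M,n}a_n^{-1}$. Then $\Theta(a_n)\Theta^{(n)}$ is the eigenspace of
\[
K'=\exp\Big(\bigoplus_ip^{n(1-i)}L_{M,i}\Big)
\]
for the character $\psi(\pair{f_M,X})$. Let $\phi_0\in\omega_M$ be the vector attached to $L_{M,1}$. The group $K'\cap U_M$ acts on $\phi_0$ by the inverse character. Consider the $C$-equivariant map
\[
\Theta^{(n)}\longrightarrow J,\qquad\theta\longmapsto[\Theta(a_n)\theta\otimes\phi_0].
\]
Every element of $J$ lies in its image for all large $n$. Indeed, $\phi_0$ generates $\omega_M$ under $U_M$, so every element has the form $[\theta\otimes\phi_0]$. We have $K'=(K'\cap U_M)(K'\cap P^-)$, where $P^-$ has Lie algebra $\fm_{\leq0}$, and the second factor fixes $\theta$ for large $n$. So if $\theta'$ is the projection of $\theta$ to the eigenspace, then $\theta'\otimes\phi_0$ is the average of $\theta\otimes\phi_0$ over $K'\cap U_M$. It therefore has the same class in $J$. We conclude that
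\begin{equation}\label{eqn: invariants}
\big({}^g\rho\otimes\omega_{G,D}\otimes\Theta^{(n)}\big)^C\neq0\qquad\text{for some $D$ and $n$.}
\end{equation}

Next we compute the character of $\Theta^{(n)}$. Let $Z\in p^{m_0}L_M$ centralise the triple. The equation $\exp Z\exp X=\exp(Z+X')$ defines an isometry $X\mapsto X'$ of $p^nL_M$. By the Campbell--Hausdorff formula, $X'-X\in[Z,\fm]+p^{2n}L_M$, so $\pair{f_M,X'}\equiv\pair{f_M,X}$ modulo $p^{2n}$. Hence \eqref{eqn: LCE} gives
\[
\tr\big(\exp Z\mid\Theta^{(n)}\big)=\int_{p^{-2n}f_M+p^{-n}L_M}\psi(\pair{Y,Z})\,d\nu(Y).
\]
Multiply the characters of the three factors in \eqref{eqn: invariants} and average over $\fc$. As the result is nonzero, there exist
\[
\xi\in\Ad(g)O_\rho,\qquad u\in U_G,\qquad Y\in\WF\cap(p^{-2n}f_M+p^{-n}L_M)
\]
such that
\begin{equation}\label{eqn: approximate}
\pair{(\xi-\Ad(u)f_G,\,Y),\ \fc}\subset\OO_F.
\end{equation}

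It remains to turn \eqref{eqn: approximate} into a point of $\cY$. Since $L_M=[f_M,L_M]\oplus L_M^e$, successive approximation gives $Y=\Ad(x)Y'$ with $x\in K_{M,n}$ and $Y'\in p^{-2n}f_M+p^{-n}L_M^e$. Then $Y-Y'\in[\fm,f_M]+L_M$, and this pairs integrally with $\fc$. Moreover $a_n$ centralises $X_M$ for $X\in\fc$. So \eqref{eqn: approximate} persists when we replace $Y$ by $\Ad(a_n)Y'$, which lies in $\WF\cap S_M$.

The image of $\fc$ in $\fg$ is the intersection of a subspace with $\Ad(g)p^mL_G$. Thus every integral linear form on $\fc$ comes from $\Ad(g)p^{-m}L_G$. After moving $\xi$ inside $\Ad(g)O_\rho$, we may therefore assume that $(\xi-\Ad(u)f_G,Y)$ is orthogonal to $\fh'$. Put $\xi'=\Ad(u^{-1})\xi$. Then $\xi'\in f_G+\fg_{\geq0}$ and $(\xi',Y)$ is orthogonal to $\fr$. Finally, an element of $\exp\fg_{\geq2}$ conjugates $\xi'$ into $S_G$, as one sees degree by degree from $\fg=[f_G,\fg]\oplus\fg^e$. This changes $\xi'$ by an element of $[\fg_2,f_G]+\fg_{\geq1}$, which is orthogonal to $\fr$. We have obtained a point of $\cY$ whose first entry is conjugate to an element of $O_\rho$. This proves Theorem \ref{thm: local}(a). \qed

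\subsection{The growth of the multiplicities}
We keep the notation of Theorem \ref{thm: local}(b), and take $j$ so large that $t\Omega$ and $tB$ are unions of sets $O_\rho$. All implied constants are independent of $j$ and $\rho$. The proof compares two estimates for the same sum, and we prepare it with three lemmas.

\begin{lem}\label{lem: elliptic types}
Let $O_\rho\subset t\Omega$. Then $\dim\rho\gg|t|^{d_G}$, and $\ind_K^G\rho$ is a direct sum of $O(1)$ irreducible supercuspidal representations.
\end{lem}
\begin{proof}
For $\xi\in\Omega$, the map $x\mapsto\Ad(x)\xi$ has rank $2d_G$. By the implicit function theorem and compactness, one of finitely many linear maps $\fg\to F^{2d_G}$ sends $\Ad(K)\xi$ onto a set containing a ball of fixed radius. So $t\Ad(K)\xi$ meets $\gg|t|^{2d_G}$ cosets of $p^{-m}L_G$. The first claim now follows from \eqref{eqn: Kirillov}.

By Harish-Chandra's compactness lemma \cite{HC70}, the set $\{g\in G\mid\Ad(g)\Omega\cap E\neq\emptyset\}$ is compact for every compact $E\subset\fg$. Together with \eqref{eqn: intertwining} and Mackey's formula, this shows that every $K$-type has finite multiplicity in $\ind_K^G\rho$. This representation is also unitary, with compactly supported matrix coefficients. Hence it is a direct sum of irreducible supercuspidal representations. Their number is at most
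\[
\dim\operatorname{End}_G(\ind_K^G\rho)=\sum_{g\in K\backslash G/K}\dim\Hom_{K\cap gKg^{-1}}({}^g\rho,\rho).
\]
By \eqref{eqn: intertwining}, only the finitely many double cosets with $\Ad(g)\Omega\cap\Omega\neq\emptyset$ contribute. Each contributes at most $[K:K\cap gKg^{-1}]$, by the Cauchy--Schwarz inequality for characters.
\end{proof}

From now on put $C=H\cap K_m=\exp\fc$ and $b=\lambda(p^{-j})$. Let $\omega^t$ be the representation $x\mapsto\omega(bxb^{-1})$. Take $\Lambda=L_1$ and $D=p^{-j}L_1$, and define
\[
n(\rho)=\dim\big(\rho\otimes\Theta[tB]\otimes\omega^t_D\big)^C.
\]

\begin{lem}\label{lem: injection}
We have $n(\rho)\leq\dim(\ind_K^G\rho\otimes\Theta\otimes\omega)_H$.
\end{lem}
\begin{proof}
By (V2) and (V3), we have $H\cap(K\times M)=CU_M$. So conjugation by $b$ identifies the summand $g=b_G$ of \eqref{eqn: Mackey} with $(\rho\otimes\Theta\otimes\omega^t)_{CU_M}$. Let $z$ be a $C$-invariant vector of $\rho\otimes\Theta[tB]\otimes\omega^t$ whose image in this space is zero. We must show that $z=0$.

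As $C$ is compact, $z$ is already zero in the $U_M$-coinvariants. Hence $\int_{U'}uz\,du=0$ for some compact open subgroup $U'\subset U_M$ which contains $U_M\cap K_m$. Let $\varepsilon$ be the projector onto $\Theta[tB]$, and suppose that $\varepsilon uz\neq0$ for some $u\in U'$. By \eqref{eqn: intertwining} for $M$, there are $Y,Y'\in p^mL_M$ with $u(f_M+Y)=(f_M+Y')u$. The $\lambda$-weights of the matrix $u-1$ are positive, so (V3) gives
\[
\|u-1\|=\|[u-1,f_M]\|=\|Y'u-uY\|\leq|p|^m\max(1,\|u-1\|).
\]
Thus $u\in U_M\cap K_m\subset C$. Applying $\varepsilon$ to the integral, we obtain $\vol(U_M\cap K_m)\,z=0$.
\end{proof}

\begin{lem}\label{lem: total}
We have $\displaystyle\sum_{O_\rho\subset t\Omega}n(\rho)\dim\rho\gg|t|^{\dim G-d_G+\Delta}$.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem: Weil} to $bCb^{-1}$. Since $\Ad(b^{-1})f=tf$, rescaling $w$ gives
\[
\tr(\exp X\mid\omega_D^t)=|t|^{\frac12\dim W}\int_{L_1}\psi\big(-t\pair{\Ad(\exp w)f,X}\big)\,dw,\qquad X\in\fc.
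\]
Define $\Phi:\Omega\times B\times L_1\to\fh^*$ by
\[
\Phi(\xi,Y,w)=\big((\xi,Y)-\Ad(\exp w)f\big)\big|_{\fh}.
\]
Let $\kappa_{\bO}$ be the push-forward of $d\xi\,d\mu_{\bO}(Y)\,dw$ under $\Phi$, and let $\fc^*\subset\fh^*$ be the lattice dual to $\fc$. We multiply the last trace formula by \eqref{eqn: Kirillov} and \eqref{eqn: trace Theta}, average over $\fc$, and use \eqref{eqn: homogeneity}. The sum in the lemma becomes
\begin{equation}\label{eqn: total}
\sum_{\bO}c_{\bO}\,|t|^{\dim G+\frac12\dim\bO+\frac12\dim W}\,\kappa_{\bO}(t^{-1}\fc^*).
\end{equation}

We claim that $\kappa_{\bO}$ has a locally constant density. The measure $\mu_{\bO}$ on $B$ is $K_{M,m}$-invariant. So we may replace $Y$ by $\Ad(x)Y$ and average over $x\in K_{M,m}$. For fixed $(Y,w)$, the map $(\xi,x)\mapsto\Phi(\xi,\Ad(x)Y,w)$ is a submersion. Indeed, let $X\in\fh$ annihilate the image of its differential. Then $X_G=0$, so $X\in\fu_M$. Also $X$ commutes with some $Y'\in B$, so
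\[
\|X\|=\|[f_M-Y',X]\|\leq|p|^m\|X\|
\]
and $X=0$. As all the domains are compact, the push-forward of $d\xi\,dx$ has a density $\beta(\zeta,Y,w)\geq0$ which is locally constant in all variables and positive on the image. This proves the claim.

For large $j$ we therefore have
\[
\kappa_{\bO}(t^{-1}\fc^*)=|t|^{-\dim H}\vol(\fc^*)\int_{B\times L_1}\beta(0,Y,w)\,d\mu_{\bO}(Y)\,dw.
\]
Since $\Phi(\xi_0,Y_0,0)=0$, this integral is positive whenever $Y_0\in\overline{\bO}$. By purity, that happens for an orbit in $\WF$ of dimension $2\dim\Theta$. All such orbits have $c_{\bO}>0$, and the remaining terms of \eqref{eqn: total} have smaller order. The exponent of the leading term is
\[
\dim G+\dim\Theta+\tfrac12\dim W-\dim H=\dim G-d_G+\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: local}(b)]
Let $m_t$ be the largest value of $\mult(\sigma)$, possibly infinite, as $\sigma$ runs over the summands of the representations $\ind_K^G\rho$ with $O_\rho\subset t\Omega$. By Lemmas \ref{lem: elliptic types} and \ref{lem: injection}, we have $n(\rho)\ll m_t$.

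If $n(\rho)\neq0$, then $O_\rho$ meets $\Sell$ by part (a). Hence $O_\rho\subset t(\cZ\cap\Omega)+p^{-m}L_G$. A closed analytic subset of $\mathbb Z_p^r$ of dimension $d$ has $O(p^{nd})$ points modulo $p^n$, by \cite[Th\'eor\`eme 8]{Se}. So the last set has volume $O(|t|^{\dim G-\delta_0})$. Using \eqref{eqn: Kirillov} and the lower bound for $\dim\rho$, we get
\[
\sum_{O_\rho\subset t\Omega}n(\rho)\dim\rho\ \ll\ m_t\,|t|^{-d_G}\sum_{n(\rho)\neq0}\vol(O_\rho)\ \ll\ m_t\,|t|^{\dim G-d_G-\delta_0}.
\]
Comparison with Lemma \ref{lem: total} gives $m_t\gg|t|^{\Delta+\delta_0}$.
\end{proof}

\section{The dimension equation and the length}\label{sec: geometry}
In this section we first study the geometry of $\cY$, and then we deduce the results of the introduction.

\subsection{A symplectic dimension count}
\begin{prop}\label{prop: geometry}
Suppose that $\Sell\neq\emptyset$. Then $\Delta+\delta_0\geq0$. If equality holds and $I$ has length $l$, then $l\leq3$.
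\end{prop}
\begin{proof}
We work over an algebraic closure of $F$. By \cite[\S\S2--3]{GG}, the slice $S$ is transversal to the adjoint orbits. Its intersection with an orbit is a smooth symplectic subvariety of codimension $2d_f$ in that orbit. The group $R$ acts on this subvariety, with moment map $\mu(y)=\pair{y,\cdot}|_{\fr}$.

Let $\bO$ be a geometric orbit which meets $\WF$, and let $\cX_M$ be an irreducible component of $\bO\cap S_M$. Put
\[
\cY'=\{y\in S_G\times\cX_M\mid\mu(y)=0\}.
\]
The trace form is nondegenerate on the centraliser of the triple in $\fg$, and $\fr$ embeds in that centraliser. So $S_G\to\fr^*$ is surjective, and $\cY'$ is an affine bundle over $\cX_M$. In particular $\cY'$ is smooth and irreducible. Finitely many such varieties cover $\cY$. We may therefore choose one on which $\xi$ is generically regular semisimple, and for which the map
\[
G\times\cY'\longrightarrow\fg,\qquad(g,\xi,Y)\longmapsto\Ad(g)\xi
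\]
has an image of codimension at most $\delta_0$.

Let $y=(\xi,Y)$ be a generic point of $\cY'$. By generic smoothness, the differential of this map at $(1,y)$ has corank at most $\delta_0$. Its image is annihilated by the stabiliser $\fr_y$. Indeed, an element $Z\in\fr_y$ is orthogonal to $[\fg,\xi]$ and to $[\fm,Y]$. So for a tangent vector $(\dot\xi,\dot Y)$ of $\cY'$ we have $\pair{\dot\xi,Z}=-\pair{\dot Y,Z}=0$. Hence $\dim\fr_y\leq\delta_0$.

Consider the symplectic variety $\cX=(\Ad(G)\xi\cap S_G)\times\cX_M$. Since $\mu(y)=0$, the subspace $\fr\cdot y$ of $T_y\cX$ is isotropic. Therefore
\begin{equation}\label{eqn: isotropic}
\dim R-\delta_0\leq\dim\fr\cdot y\leq\tfrac12\dim\cX=d_G+\tfrac12\dim\bO-d_f\leq\dim R+\Delta.
\end{equation}
This proves the inequality.

Now suppose that $\Delta+\delta_0=0$ and that $I$ has length $l\geq4$. Equality holds throughout \eqref{eqn: isotropic}. Thus $\dim\bO=2\dim\Theta$ and $\fr\cdot y$ is Lagrangian, which means that
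\begin{equation}\label{eqn: Lagrangian}
\ker(d\mu:T_y\cX\to\fr^*)=\fr\cdot y.
\end{equation}
Write $S_G\times\cX_M=\cX_1\times\cdots\times\cX_l$ according to the factors $G_i$, and likewise $y=(y_1,\dots,y_l)$ and $\mu=\mu_1+\cdots+\mu_l$. We identify $\fr^*$ with $\fr$ by the Killing form $(\cdot,\cdot)$.

We claim that $\mu_i(\cX_i)$ spans $\fr$ for every $i$. For $i\leq a$, the variety $\cX_i$ is a whole Slodowy slice, and $\mu_i$ is surjective as above. For $i>a$ the span is an ideal, so it suffices to show that $\mu_i\neq0$. If $\mu_i=0$, then \eqref{eqn: Lagrangian} makes $T_{y_i}\cX_i$ isotropic. This is impossible, because that space is symplectic of dimension $2(\dim\Theta_i-d_{f_i})>0$.

Put $Z=\mu_2(y_2)+\mu_3(y_3)\in\fr$, and consider the tangent vector
\[
\eta=(0,\ Z\cdot y_2,\ Z\cdot y_3,\ 0,\dots,0)\in T_y\cX.
\]
We have $d\mu(\eta)=[Z,Z]=0$, so $\eta\in\fr\cdot y$ by \eqref{eqn: Lagrangian}. Hence $\eta$ annihilates the $R$-invariant function $(\mu_3,\mu_4)$. This says that
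\begin{equation}\label{eqn: bracket}
\big([\mu_2(y_2),\mu_3(y_3)],\,\mu_4(y_4)\big)=0.
\end{equation}
As $y$ was generic, \eqref{eqn: bracket} holds on all of $\cY'$. Since $\mu_1$ is surjective, $\cY'$ projects onto $\cX_2\times\cX_3\times\cX_4$. By the claim and multilinearity, we get $([\fr,\fr],\fr)=0$. This is false for a simple Lie algebra, so $l\leq3$.
\end{proof}

\subsection{Proof of the main results}
It remains to compare the automorphic invariant $\delta$ with the geometric invariant $\delta_0$.

\begin{lem}\label{lem: delta}
\leavevmode
\begin{enumerate}
\item[(a)] If $I$ has a direction, then $\Sell\neq\emptyset$ and $\delta\geq\delta_0$.
\item[(b)] If $f_M=0$, $\Theta$ is pure and $\Sell\neq\emptyset$, then $I$ has a direction and $\delta=\delta_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\xi=\lim s_j\xi_j$ be a direction. If $I$ is nonzero on $\pi$, then $\mult(\pi_v)>0$. So Theorem \ref{thm: local}(a) gives $\xi_j'\in\Sigma$ with $\xi_j-\xi_j'\in p^{-m}L_G$. Then $s_j\xi_j'\to\xi$. As the elliptic set is open, $\xi_j'\in\Sell$ for large $j$. Since $\cZ$ is a closed $G$-stable cone, it contains $\xi$ and its conjugates.

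(b) Let $(\xi_0,Y_0)$ be as in Theorem \ref{thm: local}(b). The representations $\sigma$ provided by that theorem have nonzero multiplicity. By Proposition \ref{prop: global}(b), they are components of cuspidal representations on which $I$ is nonzero. Letting $\Omega$ shrink to $\Ad(K)\xi_0$, we see that $\xi_0$ is a direction. By \eqref{eqn: contraction}, every element of $\Sell$ is conjugate to a nonzero multiple of such a $\xi_0$. Nonzero multiples of directions are directions, so $\delta\leq\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Lemma \ref{lem: delta}(a) and Proposition \ref{prop: geometry} give $\Delta+\delta\geq\Delta+\delta_0\geq0$, which is (a). If $\Delta+\delta=0$, then $\Delta+\delta_0=0$, and (c) follows from Proposition \ref{prop: geometry}.

Under the hypotheses of (b), Proposition \ref{prop: global}(a) shows that $\mult(\sigma)$ is bounded on supercuspidal representations. Letting $j\to\infty$ in Theorem \ref{thm: local}(b), we obtain $\Delta+\delta_0\leq0$. By Lemma \ref{lem: delta}(b) we have $\delta=\delta_0$. Together with (a), this gives $\Delta+\delta=0$.
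\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: generic}]
The Whittaker coefficient is itself an integral of the form \eqref{eqn: integral}, with $M=R=1$ and a principal triple. For this integral $\cY=S_G$ is Kostant's section. It meets every stable regular conjugacy class, and $G$ has an anisotropic maximal torus over $F$ by \cite[Theorem 6.21]{PR}. So the elliptic elements form a nonempty open subset of $S_G(F)$, and their conjugates are Zariski dense in $\fg$. By Lemma \ref{lem: delta}(b), the Whittaker coefficient has directions, and its invariant $\delta$ is zero.

By hypothesis, each of these directions is also a direction of $I$. So $I$ has $\delta=0$, and then $\delta_0=0$ by Lemma \ref{lem: delta}(a). Parts (a) and (c), and the first assertion of (b), now follow from Theorem \ref{thm: general}. If $f_M$ is arbitrary and the supercuspidal multiplicities are bounded, then Theorem \ref{thm: local}(b) gives $\Delta\leq0$. Hence $\Delta=0$ by (a).
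\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: spherical}]
Here $\cY=\fr^\perp(F)$. Its elliptic elements form a nonempty open subset, so $\cZ$ is the closure of the image of the moment map of $T^*(G/R)$. Lemma \ref{lem: delta}(b) and Theorem \ref{thm: general}(b) give
\[
\dim\cZ=\dim G-\delta=\dim G/R+d_G.
\]
By Knop's theorem \cite[Satz 7.1]{Kn}, the complexity of $G/R$ equals
\[
\dim G/R-\tfrac12\big(\dim\cZ+\dim\cZ/\!\!/G\big).
\]
The generic element of $\cZ$ is regular semisimple, so $\dim\cZ/\!\!/G=\dim\cZ-2d_G$. The complexity is therefore zero, which means that $G/R$ is spherical.
\end{proof}

\begin{thebibliography}{BZSV}

\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[BS]{BS} M.~Boyarchenko and M.~Sabitova, \emph{The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math. \textbf{165} (2008).

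\bibitem[FG]{FG} S.~Friedberg and D.~Ginzburg, \emph{Dimensions of automorphic representations, $L$-functions and liftings}, arXiv:1904.07759.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).

\bibitem[G]{G} D.~Ginzburg, \emph{Eulerian integrals for $GL_n$}, in: Multiple Dirichlet Series, Automorphic Forms, and Analytic Number Theory, Proc. Sympos. Pure Math. \textbf{75}, Amer. Math. Soc., 2006.

\bibitem[G14]{G14} D.~Ginzburg, \emph{Towards a classification of global integral constructions and functorial liftings using the small representations method}, Adv. Math. \textbf{254} (2014), 157--186.

\bibitem[G16]{G16} D.~Ginzburg, \emph{Classification of some global integrals related to groups of type $A_n$}, arXiv:1504.01875.

\bibitem[G17]{G17} D.~Ginzburg, \emph{On the length of global integrals for $GL_n$}, arXiv:1609.05451.

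\bibitem[GH]{GH} D.~Ginzburg and J.~Hundley, \emph{Constructions of global integrals in the exceptional groups}, arXiv:1108.1401.

\bibitem[HC70]{HC70} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups}, Lecture Notes in Math. \textbf{162}, Springer, 1970.

\bibitem[HC99]{HC99} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, Univ. Lecture Ser. \textbf{16}, Amer. Math. Soc., 1999.

\bibitem[Ho]{Ho} R.~Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977).

\bibitem[KM]{KM} M.~Kapovich and J.~Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. \textbf{44} (1996).

\bibitem[Ki]{Ki} M.~Kitagawa, \emph{Uniformly bounded multiplicities, polynomial identities and coisotropic actions}, arXiv:2109.05555.

\bibitem[Kn]{Kn} F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. \textbf{99} (1990).

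\bibitem[KO]{KO} T.~Kobayashi and T.~Oshima, \emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. \textbf{248} (2013).

\bibitem[Li]{Li} W.-W.~Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem[L]{L} C.~J.~S.~Loh, \emph{Ginzburg's conjecture on the unramified computation of Eulerian integrals}, arXiv:2607.28403.

\bibitem[MWZ]{MWZ} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. \textbf{141} (1999).

\bibitem[MVW]{MVW} C.~M\oe glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.

\bibitem[MW]{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987).

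\bibitem[NV]{NV} P.~Nelson and A.~Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021).

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PSP]{PSP} D.~Prasad and R.~Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. \textbf{616} (2008).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

\bibitem[Sh]{Sh} F.~Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990).

\end{thebibliography}

\end{document}
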